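\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mr}{\mathrm{mr}}
\newcommand{\mrr}{\mathrm{mr}_{\mathrm{row}}}
\newcommand{\mrc}{\mathrm{mr}_{\mathrm{col}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gf}{\{0,1\}}

\begin{document}

\title{The Density of Solutions for Matrices of Large Min-Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A matrix $A$ with $n$ columns and entries in $\{0,1,\ast\}$
  describes systems of semi-linear equations over $GF_2$. Let
  $\delta(n,r)$ be the largest fraction of $\gf^n$ that can satisfy
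  such a system when every completion of $A$ has rank at least $r$.
  The Min-Rank Conjecture of Jukna and Schnitger says that
  $\delta(n,r)$ decays exponentially in~$r$. Examples from index
  coding contradict it, and we ask what the true behavior is. We prove
  that
  \[
  \delta(n,r)=\tfrac14-n^{-\Theta(1/r)}\qquad\mbox{for }
  4\le r\le \frac{\log n}{5\log\log n}\,,
  \]
  that $\delta(n,r)\le(\ln n)/(r-1)$ for all $r\ge2$, and that
  $\delta(n,r)=((\log n)/r)^{\Theta(1)}$ from just above $r=\log n$ up
  to $r=n^{1/2-\epsilon}$. In particular, the largest min-rank that
  allows a solution of constant density is $(\log n)^{1-o(1)}$. The
  earlier example had min-rank of order $\log\log n$. We also prove
  the conjectured bound for the row min-rank, with no condition on the
  stars, and show that the largest gap between the min-rank and its
  row and column versions is $\Theta(n/\log n)$.
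\end{abstract}

\section{Introduction}

Valiant \cite{Val} showed that circuits of linear size and logarithmic
depth can be turned into depth-$2$ circuits with arbitrary gates, few
gates in the middle, and few direct wires to each output. If the
computed operator is linear, one would like to make all these gates
linear too, because then matrix rigidity applies. Jukna and Schnitger
\cite{JS} traced this wish to a counting question: how many solutions
can a system of semi-linear equations have, if its matrix has large
min-rank? We give upper and lower bounds for this question that match
in a wide range of parameters.

\subsection{Partial matrices and their solutions}

Let $A$ be a $(0,1,\ast)$-matrix with $n$ columns. Replacing every
star by $0$ or $1$ gives a \emph{completion} of $A$. The
\emph{min-rank} $\mr(A)$ is the least rank of a completion over
$GF_2$. Let $a_i$ denote the $i$th row with its stars replaced by~$0$.
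A set $L\subseteq\gf^n$ is a \emph{solution} for $A$ if there are
boolean functions $g_i$ such that
\begin{equation}\label{eq:system}
  \langle a_i,x\rangle=g_i(x)\qquad\mbox{for all $x\in L$ and all $i$,}
\end{equation}
where $g_i$ depends only on the variables at the stars of row~$i$. The
largest size of a solution is $\opt(A)$, and the \emph{density} of $L$
is $|L|/2^n$. The largest solution that is a linear space has density
$2^{-\mr(A)}$ \cite[Corollary~6.3]{JS}. (Statements of \cite{JS} are
numbered as in the arXiv version.)

Let $K_A$ be the set of vectors $z$ such that, for some $i$, the
vector $z$ vanishes at the stars of row $i$ and $\langle
a_i,z\rangle=1$. Functions $g_i$ as in (\ref{eq:system}) exist exactly
when, on $L$, the variables at the stars of each row $i$ determine
$\langle a_i,x\rangle$. This gives the following criterion, which we
use throughout.

\begin{lem}[{\cite[Theorem~5.2]{JS}}]\label{lem:cayley}
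  A set $L$ is a solution for $A$ iff $x+x'\notin K_A$ for all
  $x,x'\in L$. In particular, translates of solutions are solutions.
\end{lem}

Our object is the following extremal function.

\begin{dfn}
  For $1\le r\le n$, let $\delta(n,r)$ be the maximum of $\opt(A)/2^n$
  over all $(0,1,\ast)$-matrices $A$ with $n$ columns and
  $\mr(A)\ge r$.
\end{dfn}

The number of rows is not restricted. Appending an all-$0$ column
keeps the min-rank and turns a solution $L$ into the solution
$L\times\gf$, so $\delta(n,r)$ is non-decreasing in~$n$. We write
$\log$ for $\log_2$, and $A_J$ for the submatrix formed by the columns
in a set~$J$.

\subsection{The Min-Rank Conjecture and earlier work}

The Min-Rank Conjecture \cite{JS} states that
$\delta(n,r)\le2^{-\epsilon r}$ for an absolute constant $\epsilon>0$.
The two main cases proved in \cite{JS} concern \emph{independent}
$(0,1,\ast)$-vectors, those that are linearly independent however
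their stars are set. The bound $\opt(A)\le2^{n-r}$ holds if $A$ has
$r$ independent columns. It also holds if $A$ has $r$ independent rows
whose sets of stars form a chain.

That the conjecture fails in general is not our result. It follows
from either of two papers on index coding, where each row has exactly
one~$1$.

Lubetzky and Stav \cite{LS} constructed $n$-by-$n$ matrices of
min-rank $n^{1-o(1)}$ that have a non-linear index code of length
$n^{o(1)}$. The inputs sharing a codeword form a solution. Hence
$\delta(n,r)\ge2^{-n^{o(1)}}$ for some $r=n^{1-o(1)}$.

Alon, Hassidim, Lubetzky, Stav and Weinstein \cite{AHLSW} studied a
parameter $\beta^*$ which equals $n-\log\opt(A)$. They found instances
with $\beta^*<3$ whose shortest code has length $\Theta(\log\log n)$.
Hence $\delta(n,r)>1/8$ for some $r=\Omega(\log\log n)$, and small
changes in their example bring the density arbitrarily close to~$1/4$.
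To our knowledge, this is the largest min-rank previously obtained at
constant density.

These examples do not say at which min-rank the density must begin to
fall, nor how fast it then falls.

\subsection{Our results}

In Section~\ref{sec:upper} we prove two upper bounds that hold for all
partial matrices. The first is
\begin{equation}\label{eq:intro1}
  \opt(A)\le 2^n\cdot\frac{\ln n}{\mr(A)-1}\qquad\mbox{whenever }\mr(A)\ge2
\end{equation}
(Theorem~\ref{thm:ln}). The second says how far below $1/4$ the
density must stay (Theorem~\ref{thm:quarter}).

In Section~\ref{sec:sphere} we match the second bound up to the
constant in the exponent. We obtain (Theorem~\ref{thm:main})
\begin{equation}\label{eq:intro2}
  \delta(n,r)=\frac14-n^{-\Theta(1/r)}\qquad\mbox{for }
  4\le r\le\frac{\log n}{5\log\log n}\,.
\end{equation}
Thus density $1/4-o(1)$ is compatible with min-rank $\Omega(\log
n/\log\log n)$, almost exponentially more than in \cite{AHLSW}. By
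(\ref{eq:intro1}), no constant density is compatible with min-rank
$\omega(\log n)$.

In Section~\ref{sec:trade} we show that a factor $\lambda$ in the
min-rank can be gained for a factor $\lambda^{O(1)}$ in the density.
So (\ref{eq:intro1}) is tight up to a constant power
(Corollary~\ref{cor:tight}): for each fixed $\epsilon>0$,
\begin{equation}\label{eq:intro3}
  \delta(n,r)=\Big(\frac{\log n}{r}\Big)^{\Theta(1)}\qquad\mbox{for }
  (\log n)(\log\log n)^{\epsilon}\le r\le n^{1/2-\epsilon}\,.
\end{equation}

In Section~\ref{sec:circuits} we consider linearizing a depth-$2$
circuit of width $w$ without changing its direct wires. Width $2^w$
always suffices, and width $2^{w/2-1}$ sometimes does not
(Theorem~\ref{thm:circ}).

In Section~\ref{sec:rows} we remove the chain condition from the
theorem of \cite{JS} on independent rows (Theorem~\ref{thm:row}). We
also determine the order of the largest gap between the min-rank and
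the number of independent rows or columns (Theorem~\ref{thm:gap}).
This solves Problems~9.5 and~9.3 of \cite{JS}.

Our bounds on $\log(1/\delta(n,r))$ do not match in two ranges: a
narrow window around $r=\log n$, and $r\ge n^{1/2-o(1)}$.
Table~\ref{tab:1} at the end lists what we prove in each range.

\section{Upper bounds on $\opt(A)$}
\label{sec:upper}

The min-rank is subadditive: if the sets $J_1,\dots,J_k$ cover the
columns, then $\mr(A)\le\sum_i\mr(A_{J_i})$. To see this, make the
sets disjoint and complete each part separately. Our upper bounds come
from covering the columns by sets of min-rank at most~$1$, which we
read off from a solution. Let $e_j$ be the $j$th unit vector.

\begin{lem}\label{lem:nbr}
  If $L$ is a solution for $A$, $x\in\gf^n$, and
  $J=\{j\colon x+e_j\in L\}$, then $\mr(A_J)\le1$.
\end{lem}

\begin{proof}
  If some row has a $1$ in column $u$ and a $0$ in column $v$, then
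  $e_u+e_v\in K_A$. By Lemma~\ref{lem:cayley}, $u$ and $v$ cannot both
  lie in~$J$. So each row of $A_J$ can be completed to the all-$0$ or
  the all-$1$ vector.
\end{proof}

Unit vectors are used in a similar way in \cite{AHLSW} to compare
chromatic numbers. The random covering in the next proof is the usual
way to round a fractional cover \cite{Lov}.

\begin{thm}\label{thm:ln}
  For $2\le r\le n$ we have $\delta(n,r)\le(\ln n)/(r-1)$.
\end{thm}

\begin{proof}
  Let $\mr(A)\ge r$, and let $L$ be a solution of density $\alpha$.
  Choose $r-1$ vectors $x$ independently and uniformly from $\gf^n$,
  and form the corresponding sets $J$ of Lemma~\ref{lem:nbr}. A given
  column lies in none of them with probability $(1-\alpha)^{r-1}$. By
  subadditivity, these sets never cover all columns. Hence
  $1\le n(1-\alpha)^{r-1}\le ne^{-\alpha(r-1)}$.
\end{proof}

When the density is close to $1/4$, four translates of the solution
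fill almost the whole cube, and the covering is much faster.

\begin{thm}\label{thm:quarter}
  We have $\delta(n,1)=1/2$ and $\delta(n,2)=1/4$. For $4\le r\le n$
  and $k=\lfloor(r-1)/3\rfloor$,
  \[
  \delta(n,r)\le\frac1{4+n^{-1/k}}\le\frac14-\frac1{20}\,n^{-6/r}\,.
  \]
\end{thm}

\begin{proof}
  Identity matrices padded with all-$0$ columns give
  $\delta(n,r)\ge2^{-r}$. For the upper bounds, let $L$ be a solution
  for $A$ of density $\alpha>0$, and let $J$ be the set of columns
  containing a~$1$. The other columns can be completed to zero, so
  $\mr(A_J)=\mr(A)$. For each $j\in J$ we have $e_j\in K_A$, so $L$
  and $L+e_j$ are disjoint. This settles $r=1$.

  If $\mr(A)\ge2$, then some row of $A_J$ has a $1$ in a column $u$
  and a $0$ in a column~$v$. Then $e_u$, $e_v$ and $e_u+e_v$ all lie
  in $K_A$. So the solutions
  \[
  L,\qquad L+e_u,\qquad L+e_v,\qquad L+e_u+e_v
  \]
  are pairwise disjoint. This settles $r=2$.

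  Now let $\mr(A)\ge r\ge4$. Let $Z$ be the complement of the union of
  these four solutions, and put $\rho=|Z|/|L|=(1-4\alpha)/\alpha$.
  Choose $x$ uniformly from~$L$. For $j\in J$, the vector $x+e_j$ is
  never in $L$, and it is in $Z$ with probability at most $\rho$. By
  Lemma~\ref{lem:nbr}, the columns $j\in J$ with $x+e_j\notin Z$ are
  covered by three sets of min-rank at most~$1$.

  Repeat this $k$ times independently. If $n\rho^k<1$, then some
  outcome covers $J$ by $3k<r$ such sets, which is impossible. Hence
  $\rho\ge n^{-1/k}$, and $\alpha=1/(4+\rho)$ gives the first
  inequality. The second follows from $k\ge r/6$ and $n^{-1/k}\le1$.
\end{proof}

\section{Solutions of density almost $1/4$}
\label{sec:sphere}

In \cite{AHLSW}, every row has just two entries other than stars. The
min-rank is then only about the logarithm of the chromatic number of
an associated graph. We keep their kind of solution, a Hamming ball as
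in Ruzsa's niveau sets \cite{Ruz}, but make two changes. The rows
contain many constants, which removes the logarithm. And the columns
are only the strings with few alternations, in the spirit of
Schrijver's subgraphs of Kneser graphs \cite{Sch}.

Fix integers $1\le t<D$. Let $S^t$ be the unit sphere in
$\mathbb{R}^{t+1}$, and for $\xi\in S^t$ put
$p_\xi(s)=\xi_0+\xi_1s+\dots+\xi_ts^t$.

\begin{dfn}
  The columns of the matrix $C(D,t)$ are indexed by the strings
  $h\in\gf^D$ such that $h_k\ne h_{k+1}$ for at most $t$ indices~$k$.
  For $\xi\in S^t$, let $P(\xi)$ be the set of columns $h$ with
  \[
  h_k=1\mbox{ whenever }p_\xi(k)>0\,,\qquad
  h_k=0\mbox{ whenever }p_\xi(k)<0\qquad(1\le k\le D)\,.
  \]
  The \emph{row of $\xi$} has ones on $P(\xi)$, zeroes on $P(-\xi)$,
  and stars elsewhere. The matrix consists of the distinct rows
  obtained in this way.
\end{dfn}

The number of columns is $2\sum_{i\le t}\binom{D-1}{i}\le2D^t$. We
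need three properties of the sets $P(\xi)$.
\begin{enumerate}
\item[(i)] $P(\xi)$ and $P(-\xi)$ are disjoint, because $p_\xi$ has at
  most $t<D$ roots.
\item[(ii)] $P(\xi)$ is not empty. Indeed, for small $\eta>0$ the
  polynomial $p_\xi+\eta$ has no root among $1,\dots,D$ and changes
  sign at most $t$ times, so its sign pattern is a column in $P(\xi)$.
\item[(iii)] If $\xi'$ is close enough to $\xi$, then
  $P(\xi')\subseteq P(\xi)$ and $P(-\xi')\subseteq P(-\xi)$, because
  the nonzero values $p_\xi(k)$ keep their signs.
\end{enumerate}

We bound the min-rank by the Borsuk--Ulam theorem: every continuous
odd map $S^t\to\mathbb{R}^t$ has a zero (see \cite{Mat}). This theorem
was applied to the minrank of graphs by Haviv \cite{Hav} and by
Alishahi and Meunier \cite{AM}. Our argument is of the same kind, and
for these matrices it gives the exact value.

\begin{lem}\label{lem:BU}
  The matrix $C(D,t)$ has min-rank $t+2$.
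\end{lem}

\begin{proof}
  For each $\xi$, some $k\le t+1$ is not a root of $p_\xi$. Then one
  of the vectors $(h_k)_h$ and $(1+h_k)_h$ completes the row of~$\xi$.
  All these vectors lie in a space of dimension $t+2$.

  For the lower bound, take a completion of rank $R$, and let $c_h$ be
  its column with index~$h$. Put
  \[
  W(\xi)=W(-\xi)=\mathrm{span}\{c_h\colon h\in P(\xi)\cup P(-\xi)\}\,.
  \]
  There is a linear functional $f_\xi$ on $W(\xi)$ with $f_\xi(c_h)=1$
  for $h\in P(\xi)$ and $f_\xi(c_h)=0$ for $h\in P(-\xi)$: read off
  the entry in the row of~$\xi$. It is unique, since these vectors
  span $W(\xi)$. By (ii), $f_\xi$ and $f_{-\xi}$ are linearly
  independent. Hence $2\le\dim W(\xi)\le R$.

  For each subspace of the column space, fix a total order of the
  functionals on it. For $j=2,\dots,R$ let
  \[
  U_j=\{\xi\in S^t\colon\dim W(\xi)=j\mbox{ and }f_\xi<f_{-\xi}\}\,.
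  \]
  The sets $U_j$ and $-U_j$, for $j=2,\dots,R$, partition the sphere.

  We claim that no $\xi\in U_j$ lies in the closure of $-U_j$. Let
  $\xi'$ be close to $\xi$, with $\dim W(\xi')=j$. By (iii) we have
  $W(\xi')\subseteq W(\xi)$, so these two spaces are equal. By (iii)
  again, $f_\xi$ satisfies the conditions that define $f_{\xi'}$, so
  $f_{\xi'}=f_\xi$. In the same way $f_{-\xi'}=f_{-\xi}$. Thus
  $\xi'\in U_j$, and the claim follows.

  Define $\Phi_j(\xi)=\dist(\xi,-U_j)-\dist(\xi,U_j)$, and $\Phi_j=0$
  if $U_j$ is empty. Each $\Phi_j$ is continuous and odd. By the
  claim, it is nonzero on $U_j\cup-U_j$. So
  $(\Phi_2,\dots,\Phi_R)\colon S^t\to\mathbb{R}^{R-1}$ has no zero,
  and the Borsuk--Ulam theorem gives $R-1\ge t+1$.
\end{proof}

We turn to the solutions. For a vector $x=(x_h)$ indexed by the
columns, define over $GF_2$
\[
\pi(x)=\sum_hx_h\in\gf\qquad\mbox{and}\qquad
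y(x)=\sum_hx_h\,h\in\gf^D\,.
\]
We write $|y|$ for the number of ones in~$y$.

\begin{lem}\label{lem:sol}
  Let $C=C(D,t)$.
  \begin{enumerate}
  \item[\rm(a)] If $z\in K_C$, then $\pi(z)=1$ or $|y(z)|\ge D-t$.
  \item[\rm(b)] There are four disjoint solutions for $C$, of equal
    size, whose union has density at least $1-(t+1)/\sqrt D$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) For some $\xi$, the vector $z$ is supported in $P(\xi)\cup
  P(-\xi)$ and has an odd number of ones in $P(\xi)$. If $\pi(z)=0$,
  it also has an odd number of ones in $P(-\xi)$. If $k$ is not a root
  of $p_\xi$, then $h_k=1$ on one of these two sets and $h_k=0$ on the
  other. So $y(z)_k=1$ for at least $D-t$ indices~$k$.

  (b) For $b\in\gf$ take the two sets
  \[
  \{x\colon\pi(x)=b,\ |y(x)|<(D-t)/2\}\quad\mbox{and}\quad
  \{x\colon\pi(x)=b,\ |y(x)|>(D+t)/2\}\,.
  \]
  If $x$ and $x'$ lie in the same set, then $\pi(x+x')=0$ and
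  $|y(x+x')|<D-t$. By (a), all four sets are solutions.

  The strings $1^k0^{D-k}$, $0\le k\le D$, are columns. So the linear
  map $(\pi,y)$ is onto $\gf^{D+1}$, and it sends a uniform $x$ to a
  uniform vector. Hence the four sets have equal size. They miss at
  most $t+1$ values of $|y|$, each of probability at most
  $2^{-D}\binom{D}{\lfloor D/2\rfloor}\le1/\sqrt D$.
\end{proof}

\begin{thm}[Small min-rank]\label{thm:main}
  For all $4\le r\le n$,
  \[
  \frac14-r\,n^{-1/(2r)}\;\le\;\delta(n,r)\;\le\;\frac14-\frac1{20}\,n^{-6/r}\,.
  \]
  In particular, if $r\le\log n/(5\log\log n)$, then
  $n^{-7/r}\le\frac14-\delta(n,r)\le n^{-3/(10r)}$.
\end{thm}

\begin{proof}
  The upper bound is Theorem~\ref{thm:quarter}. The lower bound is
  trivial unless $n^{1/r}>16r^2$, so assume this. Put $t=r-2$ and
  $D=\lfloor(n/2)^{1/t}\rfloor$. Then $D\ge n^{1/r}/4>t$, and $C(D,t)$
  has at most $n$ columns. It has min-rank $r$ by Lemma~\ref{lem:BU}.
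  By Lemma~\ref{lem:sol}, it has a solution of density at least
  \[
  \frac14-\frac{t+1}{4\sqrt D}\ge\frac14-r\,n^{-1/(2r)}\,.
  \]
  For the last claim, note that $n^{1/r}\ge\log^5n\ge\max\{20,r^5\}$
  in the given range.
\end{proof}

\begin{rem}
  The lower bound in Lemma~\ref{lem:BU} holds for completions over any
  field. So the gap here does not come from a change of
  characteristic, as it does in \cite{LS}. Also, the translates of a
  solution by the vertices of a clique in the Cayley graph generated
  by $K_A$ are disjoint. Density above $1/5$ therefore forces clique
  number at most~$4$. Problem~9.4 of \cite{JS} asks for a lower bound
  on this clique number in terms of the min-rank. No such bound tends
  to infinity, even at min-rank $\Omega(\log n/\log\log n)$.
\end{rem}

\section{Trading density for min-rank}
\label{sec:trade}

To go past $\log n/\log\log n$, we arrange many copies of a matrix $C$
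in a block matrix. The pattern of blocks is a variant of the
Frankl--Wilson construction \cite{FW}, in the two-field form used by
Alon \cite{Alon} and by Lubetzky and Stav \cite{LS}. The bound on the
min-rank also follows their product argument. The additional point is
that the linear code over the second field is applied to the
\emph{names of solutions} for $C$, rather than to the input bits. As a
result, the loss in density does not depend on the size of~$C$.

\begin{lem}\label{lem:comp}
  Let $d\ge1$ and $B\ge2$ be integers, $q\ge1$ a power of $2$, and
  $p>\max\{d,3\}$ a prime. Put $k=(d+1)q-1$ and $N=B^k$. Let $C$ be a
  matrix with $n_0$ columns that has at most four disjoint solutions
  whose union has density at least $1-1/(2N)$. Then there is a matrix
  $A$ with $n=Nn_0$ columns such that
  \[
  \mr(A)\ge(B/4)^{dq}\,\mr(C)\qquad\mbox{and}\qquad
  \opt(A)\ge 2^{n-1}\,p^{-(kB+1)^d}\,.
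  \]
\end{lem}

\begin{proof}
  For words $a,b\in[B]^k$, let $\agr(a,b)$ be the number of positions
  in which they agree. The matrix $A$ consists of $N\times N$ blocks,
  each of the same shape as~$C$. The block $(a,b)$ is
  \begin{itemize}
  \item the matrix $C$, if $a=b$;
  \item all zeroes, if $a\ne b$ and $\agr(a,b)\equiv-1\pmod q$;
  \item all stars, otherwise.
  \end{itemize}

  \emph{The min-rank.} Let $Y$ be the $N$-by-$N$ matrix with entries
  $\binom{\agr(a,b)}{q-1}\bmod2$. By Lucas' theorem, an entry is $1$
  iff $\agr(a,b)\equiv-1\pmod q$. The binomial coefficient counts the
  pairs $(I,\beta)$ with $I\subseteq[k]$, $|I|=q-1$ and
  $a|_I=b|_I=\beta$. Each pair contributes a matrix of rank one, so
  $\rk(Y)\le2^kB^{q-1}$.

  Take any completion $M$ of $A$, and multiply its block $(a,b)$ by
  $Y_{ab}$. The result is block diagonal, with completions of $C$ on
  the diagonal, so its rank is at least $N\,\mr(C)$. It is also the
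  entrywise product of $M$ with a matrix of rank $\rk(Y)$, so its rank
  is at most $\rk(M)\,\rk(Y)$. Since $k\le2dq$, we get
  \[
  \rk(M)\ge B^{dq}\,2^{-k}\,\mr(C)\ge(B/4)^{dq}\,\mr(C)\,.
  \]

  \emph{The solution.} Name the given solutions for $C$ by distinct
  elements of $GF_p$. Split $x\in\gf^n$ into blocks $x^b$,
  $b\in[B]^k$. For at least half of all $x$, every block $x^b$ lies in
  one of the given solutions. Let $s_b(x)\in GF_p$ be its name. The
  \emph{signature} of such an $x$ is the list of the sums
  \[
  \sum_{b\colon b|_I=\beta}s_b(x)\in GF_p\qquad
  (I\subseteq[k],\ |I|\le d,\ \beta\in[B]^I)\,.
  \]
  There are at most $(kB+1)^d$ sums. Let $L$ be a largest set of
  vectors with a common signature. It has the required size, and it
  remains to show that it is a solution.

  Put $X(g)=\prod_{j=1}^d(g+1-jq)$, and fix a word~$a$. As a function
  of $b$, the number $\agr(a,b)$ is a sum of $k$ indicator functions.
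  So $X(\agr(a,b))$ is an integer combination of the indicators of the
  events $b|_I=a|_I$ with $|I|\le d$. Hence the signature determines
  $\sum_bX(\agr(a,b))\,s_b(x)$, and for all $x,x'\in L$,
  \begin{equation}\label{eq:sig}
    \sum_bX(\agr(a,b))\,\big(s_b(x)-s_b(x')\big)=0\quad\mbox{in }GF_p\,.
  \end{equation}

  Suppose that a row in the $a$th row of blocks witnesses $x+x'\in
  K_A$. If the block $(a,b)$ consists of stars, then $x$ and $x'$
  agree in block $b$, and the term of $b$ in (\ref{eq:sig}) vanishes.
  If $b\ne a$ and the block consists of zeroes, then $\agr(a,b)=jq-1$
  with $1\le j\le d$, and the term vanishes again. The remaining term
  has coefficient $X(k)=d!\,q^d$, which is nonzero in $GF_p$. Hence
  $s_a(x)=s_a(x')$. But the $a$th block of $x+x'$ lies in $K_C$, so
  the $a$th blocks of $x$ and $x'$ cannot lie in the same solution
  for~$C$. This is a contradiction.
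\end{proof}

\begin{thm}[Large min-rank]\label{thm:large}
  For every integer $d\ge1$ and every $0<\epsilon<1/2$ there is a
  constant $c$ such that, for all large $n$ and all
  $1\le r\le n^{d/(d+1)-\epsilon}$,
  \[
  \log\frac1{\delta(n,r)}\le c\,\log^d\Big(2+\frac{r\log\log n}{\log n}\Big)\,.
  \]
\end{thm}

\begin{proof}
  All constants below may depend on $d$ and $\epsilon$. Fix a prime
  $p>\max\{d,3\}$, and put $B_0=64^{1/\epsilon}$. Given a real
  $\lambda\ge B_0^d$, let $q$ be the largest power of $2$ with
  $\lambda^{1/(dq)}\ge B_0$, and let
  $B=4\lceil\lambda^{1/(dq)}\rceil$. Then
  \[
  B\le8\lambda^{1/(dq)}<8B_0^2\,,\qquad 64^{dq}\le\lambda^\epsilon\,,
  \qquad dq\le\log\lambda\,.
  \]
  So the parameters of Lemma~\ref{lem:comp} satisfy
  \[
  (B/4)^{dq}\ge\lambda\,,\qquad
  N\le8^{2dq}\lambda^{1+1/d}\le\lambda^{1+1/d+\epsilon}\le\lambda^3\,,
  \qquad kB=O(\log\lambda)\,.
  \]
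  Thus the lemma multiplies the min-rank by at least $\lambda$ and
  gives a solution of density $2^{-O(\log^d\lambda)}$. It remains to
  choose $\lambda$ and~$C$. Put $\ell=\log n/\log\log n$.

  {\bf Case 1}: $r\ge\log^2n$. Take $\lambda=r$, and let $C$ be the
  $1$-by-$1$ matrix $(1)$, whose solutions $\{0\}$ and $\{1\}$ cover
  everything. The number of columns is at most $r^{1+1/d+\epsilon}\le
  n$. Moreover, $\lambda\le(r/\ell)^2$.

  {\bf Case 2}: $r<\log^2n$. Take $t=\lfloor\ell/16\rfloor$ and
  $\lambda=\max\{B_0^d,r/t\}$. Then $\lambda\le\log^2n$ and
  $N\le\log^6n$. Let $C=C(D,t)$ with $D=4N^2(t+1)^2\le\log^{15}n$. By
  Lemma~\ref{lem:sol}, it satisfies the hypothesis of
  Lemma~\ref{lem:comp}. The number of columns is at most
  $2ND^t\le2Nn^{15/16}\le n$, and the min-rank is at least
  $\lambda(t+2)\ge r$. Moreover, $\lambda=O(1+r/\ell)$.

  In both cases $\log\lambda=O(\log(2+r/\ell))$, as required.
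\end{proof}

\begin{cor}\label{cor:tight}
  Fix $0<\epsilon<1/2$. For large $n$ and
  $(\log n)(\log\log n)^\epsilon\le r\le n^{1/2-\epsilon}$ we have
  $\delta(n,r)=((\log n)/r)^{\Theta(1)}$.
\end{cor}

\begin{proof}
  In this range $\log\log n\le(r/\log n)^{1/\epsilon}$. Apply
  Theorem~\ref{thm:large} with $d=1$, and Theorem~\ref{thm:ln}.
\end{proof}

\section{Min-rank and depth-$2$ circuits}
\label{sec:circuits}

Let $F$ be a depth-$2$ circuit of \emph{width} $w$ for a linear
operator $x\mapsto Mx$. Its middle layer computes $w$ arbitrary
boolean functions of~$x$. Each output is an arbitrary function of
these $w$ bits and of the inputs joined to it by \emph{direct wires}.
Let $A_F$ be the matrix $M$ with stars at the positions of the direct
wires. By \cite[Lemmas~2.1 and~2.2]{JS}, the least width of a circuit
for $Mx$ with only parity gates and the same direct wires is
$\mr(A_F)$. The Min-Rank Conjecture would have bounded this by $O(w)$.
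The worst case is in fact $2^{\Theta(w)}$.

\begin{thm}\label{thm:circ}
  Every depth-$2$ circuit $F$ of width $w$ for a linear operator has
  $\mr(A_F)\le2^w$. For every even $w\ge4$, there is such a circuit
  with $\mr(A_F)>2^{w/2-1}$.
\end{thm}

\begin{proof}
  The inputs on which the middle layer takes a given value form a
  solution for~$A_F$. So $2^w$ solutions cover the cube.
  Lemma~\ref{lem:nbr} with $x=0$ covers the columns by $2^w$ sets of
  min-rank at most~$1$.

  Conversely, suppose that the cube is partitioned into at most $2^w$
  solutions for a matrix~$A$. Let the middle layer compute the name of
  the part containing $x$, and put direct wires at the stars. By
  (\ref{eq:system}), the $i$th output can compute $\langle
  a_i,x\rangle$. This gives a circuit $F$ of width $w$ with $A_F=A$.

  Take $A=C(D,t)$ with $D=2^{w-2}$ and $t=\sqrt D-1$. Its min-rank is
  $2^{w/2-1}+1$. By Parseval's identity, every $y\in\gf^D$ is within
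  distance $(D-\sqrt D)/2$ of one of the $2D$ truth tables of affine
  functions on $\gf^{w-2}$. (Hadamard matrices are used in this way to
  color Kneser-type graphs in \cite{BCK}.) Classify $x$ by $\pi(x)$
  and by one such truth table close to $y(x)$. There are at most
  $4D=2^w$ classes. Within a class, $\pi(x+x')=0$ and
  $|y(x+x')|\le D-\sqrt D<D-t$. So each class is a solution, by
  Lemma~\ref{lem:sol}(a).
\end{proof}

The Linearization Conjecture of \cite{JS} allows the direct wires to
be changed, and the lower bound in Theorem~\ref{thm:circ} does not
address it.

\section{Row min-rank}
\label{sec:rows}

Let $\mrr(A)$ and $\mrc(A)$ be the largest numbers of independent rows
and of independent columns of~$A$. We use the following criterion
\cite[Remark~4.1]{JS}. A family of $(0,1,\ast)$-vectors is independent
iff every nonempty subfamily has a position in which its members have
no stars and sum to~$1$.

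For the row min-rank, the conjectured bound holds with $\epsilon=1$
and without any condition on the stars.

\begin{thm}[Row min-rank]\label{thm:row}
  Every $(0,1,\ast)$-matrix $A$ with $n$ columns has
  $\opt(A)\le2^{n-\mrr(A)}$.
\end{thm}

\begin{proof}
  Let rows $1,\dots,r$ be independent, and put $f_i(x)=\langle
  a_i,x\rangle+g_i(x)$ with $g_i$ as in (\ref{eq:system}). The number
  of common zeroes of $f_1,\dots,f_r$ is
  \[
  2^{-r}\sum_{I\subseteq[r]}\ \sum_{x\in\gf^n}(-1)^{\sum_{i\in I}f_i(x)}\,.
  \]
  For $I\ne\emptyset$, take a column $j$ in which the rows of $I$ have
  no stars and sum to~$1$. No $g_i$ with $i\in I$ depends on $x_j$, so
  flipping $x_j$ flips $\sum_{i\in I}f_i(x)$. Hence the inner sum is
  zero. Only $I=\emptyset$ contributes, and there are exactly
  $2^{n-r}$ common zeroes.
\end{proof}

\begin{cor}\label{cor:stars}
  If each row of $A$ has at most $s$ stars, then
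  $\opt(A)\le2^{n-\mr(A)/(s+1)}$.
\end{cor}

\begin{proof}
  Take a largest independent set of rows. All completions of these
  rows lie in a space of dimension at most $(s+1)\mrr(A)$. By
  maximality, every other row has a completion in this space too. So
  $\mr(A)\le(s+1)\mrr(A)$.
\end{proof}

The matrices of \cite{LS} show that $1/(s+1)$ cannot be replaced by
$s^{-1+\epsilon}$ for any fixed $\epsilon>0$.

In \cite[Lemma~8.4]{JS}, the min-rank is shown to exceed both
$\mrr(A)$ and $\mrc(A)$ by a logarithmic factor for some matrices. The
largest possible factor is as follows.

\begin{thm}\label{thm:gap}
  The maximum of $\mr(A)/\max\{\mrr(A),\mrc(A)\}$, over all matrices
  $A$ with $n$ columns and $\mr(A)\ge1$, is $\Theta(n/\log n)$.
\end{thm}

\begin{proof}
  \emph{Upper bound.} Let $k=\mrr(A)\ge1$ and $\mu=(\log n)/(4k)$. We
  show that $\mr(A)=O(n/\mu)$. This is trivial for $\mu\le2$, so let
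  $\theta=2^{-\mu}<1/4$. Call a row \emph{heavy} on a set $J$ of
  columns if, within $J$, it has both a $0$ and a $1$ and at least
  $2\theta|J|$ entries other than stars.

  Start with any set $J_0$ of columns. As long as some row is heavy on
  $J_{l-1}$, choose one, and let $J_l\subseteq J_{l-1}$ be the set of
  columns holding its more frequent constant. Then
  $|J_l|\ge\theta|J_{l-1}|$. The chosen rows are independent. Indeed,
  consider a subfamily whose last member was chosen in step~$l$. On
  $J_{l-1}$ this row takes both values, while the earlier rows are
  star-free and constant. So some column of $J_{l-1}$ has no stars and
  sum~$1$. Hence the process stops within $k$ steps, at a set $J$ with
  no heavy row and $|J|\ge\theta^k|J_0|=n^{-1/4}|J_0|$.

  Let $H_2$ be the binary entropy function. By the Gilbert--Varshamov
  bound, there is a $(0,1)$-matrix with $|J|$ columns and at most
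  $H_2(2\theta)|J|+1$ rows in which any $\lfloor2\theta|J|\rfloor$
  columns are linearly independent. Its row space contains a
  completion of every row of $A_J$ with fewer than $2\theta|J|$
  constants. Every other row of $A_J$ has a constant completion. So
  $\mr(A_J)\le H_2(2\theta)|J|+2$.

  Remove such sets $J$ one at a time, until fewer than $\sqrt n$
  columns remain. Each removed set has at least $n^{1/4}$ columns. By
  subadditivity,
  \[
  \mr(A)\le H_2(2\theta)\,n+2n^{3/4}+\sqrt n=O(n/\mu)\,.
  \]

  \emph{Lower bound.} We use a union bound, as is done for the minrank
  of random graphs \cite{GRW}. Choose $n^2$ rows independently. Each
  has a single $1$ in a uniformly random position $u$, and each other
  entry is $0$ or $\ast$ with probability $1/2$.

  Fix a $(0,1)$-matrix $H$ with $\lfloor n/8\rfloor$ rows and columns
  $h_1,\dots,h_n$. A random row has a completion in the row space of
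  $H$ only if $h_u$ is outside the span of the columns $h_j$ at its
  zeroes. Let $\gamma$ be the probability of the latter event. For a
  uniformly random $T\subseteq[n]$, the expected number of $u\in T$
  with $h_u\notin\mathrm{span}\{h_j\colon j\in T\setminus\{u\}\}$ is
  $\gamma n/2$. This number never exceeds $\rk(H)$, so $\gamma\le1/4$.
  Therefore $\mr(A)\le n/8$ has probability at most
  $2^{n^2/8}4^{-n^2}=o(1)$.

  Next, $k$ independent columns or rows yield a $k$-by-$k$ submatrix
  that, suitably ordered, has ones on the diagonal and zeroes on one
  side of it. For columns, the criterion gives a row with one $1$ and
  $k-1$ zeroes in them. Drop the column of this $1$ and repeat. For
  rows, note that two rows with their $1$ in the same column are
  dependent. So the criterion gives a column with one $1$ and $k-1$
  zeroes. Drop the row of this $1$ and repeat.

  The rows of such a submatrix determine its columns. So it exists
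  with probability at most $n^{2k}2^{-\binom k2}$, which is $o(1)$ for
  $k=\lceil5\log n\rceil$. Thus some $A$ has $\mr(A)>n/8$ and
  $\mrr(A),\mrc(A)=O(\log n)$.
\end{proof}

\section{Conclusion and open problems}

Independent rows or columns force solutions to be exponentially
sparse. The min-rank alone forces much less. It allows density almost
$1/4$ up to order $\log n/\log\log n$. From just above $\log n$ up to
almost $\sqrt n$, the largest density falls only polynomially.

\begin{table}[htbp]
  \caption{Bounds on $\log(1/\delta(n,r))$ for large $n$ and fixed
    $\epsilon>0$. The Min-Rank Conjecture predicted $\Theta(r)$ in
    every line.}
  \label{tab:1}
  \begin{center}
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{lll}
      \hline
      Range of $r$ & Lower bound & Upper bound\\
      \hline\hline
      $r=1,2$ & $r$ & $r$\\
      $4\le r\le\log n/(5\log\log n)$ & $2+n^{-O(1/r)}$ & $2+n^{-\Omega(1/r)}$\\
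      from there to $(\log n)(\log\log n)^\epsilon$ & $2$ & $O(\log\log\log n)$\\
      from there to $n^{1/2-\epsilon}$ & $\Omega(\log(r/\log n))$ & $O(\log(r/\log n))$\\
      from there to $n^{1-\epsilon}$ & $\Omega(\log n)$ & $(\log n)^{O(1)}$\\
      \hline\hline
    \end{tabular}
  \end{center}
\end{table}

We were not able to close the gaps in the third and fifth lines of
Table~\ref{tab:1}. For a fixed density $0<\alpha<1/4$,
Theorems~\ref{thm:main} and~\ref{thm:ln} place the largest min-rank
between $\Omega(\log n/\log\log n)$ and $O(\log n)$.

\begin{probl}
  Does a solution of constant density force
  $\mr(A)=O(\log n/\log\log n)$?
\end{probl}

For $r$ above $\sqrt n$, our proof of Theorem~\ref{thm:large} needs
$d\ge2$, and the resulting density is only quasi-polynomial.

\begin{probl}
  Are there matrices of min-rank $\Omega(n)$, or at least
  $n^{1-\epsilon}$ for each fixed $\epsilon>0$, with solutions of
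  density $n^{-O(1)}$?
\end{probl}

\end{document}
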